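\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\z}{\zeta}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\CT}{\operatorname{CT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

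\begin{document}

\title[Universality of $q$-regularised MZVs]{Universality of $q$-regularised multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Renormalised multiple zeta values at negative integers are known to depend on the regularisation. We show that one system of values is universal. A single subtraction scheme extracts it from all $q$-analogues with polynomial numerators, and every scheme which is insensitive to the regularisation returns the same values. Moreover, the values obtained by Birkhoff factorisation converge to it, whatever the initial $q$-analogue, when $q$ is repeatedly averaged with $q^2$. The universal values are rational, satisfy the quasi-shuffle product, and are the limits of the multiple zeta function along lines through the origin.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

The Riemann zeta function assigns to the divergent series $\sum_{m>0}m^k$, $k\in\bN:=\{1,2,\ldots\}$, the value
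\begin{align*}
 \z(-k)=-\frac{B_{k+1}}{k+1},\qquad\text{where}\qquad \frac{te^t}{e^t-1}=\sum_{l\geq0}B_l\frac{t^l}{l!}.
\end{align*}
This number is not tied to analytic continuation. It is the constant term of $\sum_{m>0} m^k\eta(zm)$ as $z\to0$ for every smooth, rapidly decreasing cut-off $\eta$ with $\eta(0)=1$, as one sees from the Euler--Maclaurin formula (cf.~\cite{Hardy}). It is also reached through $q$-analogues \cite{KKW}.

The \emph{multiple zeta function} of depth $r$,
\begin{align}\label{eq:MZV}
 \z(s_1,\ldots,s_r):=\sum_{m_1>\cdots>m_r>0}\frac{1}{m_1^{s_1}\cdots m_r^{s_r}},
\end{align}
converges if $\RE(s_1+\cdots+s_j)>j$ for all $j$. Its values at integers are the \emph{multiple zeta values} (MZVs). It extends meromorphically to $\bC^r$, but a point with negative integer coordinates lies on a polar hyperplane unless $r=1$, or $r=2$ and the sum of the coordinates is odd \cite{AET}. One therefore looks for \emph{renormalised MZVs}: values at all these points which respect the quasi-shuffle product of the series \eqref{eq:MZV} and agree with the continuation at its regular points.

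Solutions were found by Guo and Zhang \cite{GZ}, by Manchon and Paycha \cite{MP}, and by Ebrahimi-Fard, Manchon and Singer \cite{EMS}. They apply the Birkhoff decomposition of Connes and Kreimer \cite{CK} to an exponential, an analytic and a $q$-regularisation, respectively. In contrast to depth one, the answers disagree. For $\z(-1,-3)$ they are
\begin{align}\label{eq:zoo}
 \frac{83}{64512},\qquad \frac1{840},\qquad \frac{1}{8064}\,\frac{166t^2+166t+31}{(4t+1)(4t+3)},
\end{align}
where $t$ is a free parameter of the $q$-analogue. Two questions were raised in \cite{EMS}. How are these values related? And can all $q$-analogues with polynomial numerators be treated systematically as regularisations of MZVs?

Later work describes the ambiguity by group actions. In \cite{EMSZ} the set of all solutions is shown to be a torsor under an infinite-dimensional renormalisation group. With several regularisation parameters, finite parts are taken by evaluators in the sense of Speer \cite{Speer}, and Guo, Paycha and Zhang \cite{GPZ2} proved that a locality Galois group acts transitively on their locality evaluators. In \cite{GPZ1} they obtained values which do not depend on the direction of an exponential regulator. These results do not select a solution that is common to the different $q$-analogues.

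In this note we prove that such a solution exists, and that it is unique. It is given by
\begin{align}\label{eq:radial}
 \z^\circ(-k_1,\ldots,-k_r):=\lim_{s\to-1}\z(sk_1,\ldots,sk_r).
\end{align}
For instance $\z^\circ(-1,-3)=\frac5{4032}$. Our results are the following:
\begin{itemize}
 \item If each summation variable receives its own $q$, then one fixed subtraction scheme produces \eqref{eq:radial} from every $q$-analogue with polynomial numerators. This includes those which violate the quasi-shuffle product.
 \item Conversely, any subtraction scheme whose output on nested sums is independent of the regularisation produces \eqref{eq:radial}. No multiplicativity, continuity or compatibility with the meromorphic continuation is assumed.
 \item With a single $q$ and the Birkhoff decomposition, as in \cite{EMS}, the values \eqref{eq:radial} form a global attractor. Every multiplicative regularisation in our class flows to them when the deformed integers at $q$ and at $q^2$ are repeatedly averaged.
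\end{itemize}

The scheme in the first item is Speer's average of iterated constant terms \cite{Speer}, weighted by the arguments. Its link with \eqref{eq:radial} comes from the sector decomposition used by Hepp \cite{Hepp} and Shintani \cite{Shintani}. Directional limits of \eqref{eq:MZV} at non-positive integers were computed by Komori \cite{Komori} and Onozuka \cite{Onozuka}. Thus the existence of the limit \eqref{eq:radial} and its expression in Bernoulli numbers are not new, although we include proofs. Our contribution consists of the three universality statements.

Section \ref{sec:qMZVs} describes the class of regularisations, and Section \ref{sec:quasi} the subtraction schemes. The main theorem appears in Section \ref{sec:main} and is proved in Section \ref{sec:proof}. Section \ref{sec:num} contains computations.


\section{$q$-analogues of MZVs at negative arguments}
\label{sec:qMZVs}

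Put $D:=\{\lambda\in\bC\colon\RE(\lambda)>0\}$. A \emph{regulator of order} $k\in\bN$ is a finite sum
\begin{align*}
 g(x)=c+\sum_{\lambda\in D}p_\lambda(x)e^{-\lambda x}\qquad(c\in\bC,\ p_\lambda\in\bC[x])
\end{align*}
such that $g(x)=x^k+O(x^{k+1})$ as $x\to0$. It is \emph{decaying} if $c=0$. With $q=e^{-x}$, the expression $x^{-k}g(xm)$ is a $q$-deformation of $m^k$.

Let $\bk=(k_1,\ldots,k_r)\in\bN^r$. Write $K_j:=k_1+\cdots+k_j$ and $|\bk|:=K_r$. A \emph{model} for $\bk$ is a tuple $\bg=(g_1,\ldots,g_r)$ of regulators of orders $k_1,\ldots,k_r$, with $g_1$ decaying. It defines the regularised sum
\begin{align}\label{eq:regsum}
 \z_{\bg}(x_1,\ldots,x_r):=\sum_{m_1>\cdots>m_r>0}\ \prod_{i=1}^r x_i^{-k_i}g_i(x_im_i),
\end{align}
which converges for $x_1,\ldots,x_r>0$. We shall also prescribe minimal gaps $\bv\in\bN^r$. The sum $\z_{\bg,\bv}$ has the same summand and runs over $m_i-m_{i+1}\geq v_i$, where $m_{r+1}:=0$. The subscript $\bv$ is omitted when all $v_i=1$.

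\begin{example}
Let $P_1,\ldots,P_r$ be polynomials with $P_i(1)=1$ and $P_1(0)=0$, and let $g_i(x)=P_i(e^{-x})(1-e^{-x})^{k_i}$. For $x_1=\cdots=x_r=-\log q$ the sum \eqref{eq:regsum} is the general $q$-analogue with polynomial numerators,
\begin{align*}
 (-\log q)^{-|\bk|}\sum_{m_1>\cdots>m_r>0}\frac{P_1(q^{m_1})\cdots P_r(q^{m_r})}{(1-q^{m_1})^{-k_1}\cdots(1-q^{m_r})^{-k_r}},
\end{align*}
normalised by $\log q$ as in \cite{EMS}. The Ohno--Okuda--Zudilin model \cite{OOZ} has $P_1(q)=q$ and $P_i=1$ for $i>1$. The family studied in \cite{EMS} is $g_i(x)=\big(e^{-tx}(1-e^{-x})\big)^{k_i}$ with $t\in D$. The regularisation of \cite{GZ} is $g_i(x)=(xe^{-x})^{k_i}$.
\end{example}

Let $\cM_n$ be the ring of germs $h/Q$ at $0\in\bC^n$, where $h$ is holomorphic and $Q$ is a product of non-zero linear forms with coefficients in $D\cup\{0\}$. Such a germ is a sum of homogeneous rational functions whose degrees are bounded below. We write $[F]$ for the component of degree zero of $F$, and $\cR_n\subset\cM_n$ for the subring of homogeneous elements of degree zero. Put $\partial_j:=\partial/\partial x_j$, $\theta_j:=x_j\partial_j$ and $X_j:=x_1+\cdots+x_j$.

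All regularised sums are built from
\begin{align}\label{eq:S}
 S_{\bv}(x_1,\ldots,x_r):=\sum_{m_i-m_{i+1}\geq v_i}e^{-x_1m_1-\cdots-x_rm_r}=\prod_{j=1}^r\frac{e^{-v_jX_j}}{1-e^{-X_j}}.
\end{align}
We record this in a form which allows several regulators per summation variable. For a surjection $\nu\colon\{1,\ldots,n\}\to\{1,\ldots,r\}$ and $F\in\cM_r$ let
\begin{align*}
 F^\nu(x_1,\ldots,x_n):=F\Big(\sum_{\nu(j)=1}x_j,\ \ldots,\sum_{\nu(j)=r}x_j\Big)\in\cM_n.
\end{align*}
Take regulators $g_j(x)=\sum_{\lambda,b}c_j(\lambda,b)x^be^{-\lambda x}$ of orders $a_j$, for $1\leq j\leq n$. Assume that some $g_j$ with $\nu(j)=1$ is decaying. Termwise differentiation of \eqref{eq:S} gives
\begin{multline}\label{eq:general}
 \sum_{m_i-m_{i+1}\geq v_i}\ \prod_{j=1}^nx_j^{-a_j}g_j(x_jm_{\nu(j)})\\
 =\sum_{\lambda,b}\Big(\prod_{j=1}^nc_j(\lambda_j,b_j)\,x_j^{b_j-a_j}\Big)\big((-\partial)^bS_{\bv}^\nu\big)(\lambda_1x_1,\ldots,\lambda_nx_n),
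\end{multline}
in multi-index notation. The sum on the right is finite, so \eqref{eq:general} defines an element of $\cM_n$. In particular $\z_{\bg,\bv}\in\cM_r$.


\section{The quasi-shuffle product and subtraction schemes}
\label{sec:quasi}

Let $\fh^-$ be the $\bQ$-span of the words in the letters $y_{-k}$, $k\in\bN$, and let $\be$ be the empty word. The quasi-shuffle product has unit $\be$ and is determined by
\begin{align*}
 y_aw\ast y_bw'=y_a(w\ast y_bw')+y_b(y_aw\ast w')+y_{a+b}(w\ast w').
\end{align*}
Deconcatenation turns $\fh^-$ into a graded, connected Hopf algebra \cite{Hoffman}. For any sequence $\langle m\rangle$, the assignment
\begin{align}\label{eq:character}
 y_{-k_1}\cdots y_{-k_r}\longmapsto\sum_{m_1>\cdots>m_r>0}\langle m_1\rangle^{k_1}\cdots\langle m_r\rangle^{k_r}
\end{align}
is multiplicative, provided that the series converge absolutely.

When two sums \eqref{eq:S} are multiplied, the variables are permuted, and two of them are added whenever two summation indices coincide. We ask a finite part to respect these two operations, and nothing more.

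\begin{definition}\label{def:scheme}
A \emph{subtraction scheme} is a family of linear forms $E_{\bk}\colon\cR_r\to\bC$, indexed by $r\geq 1$ and $\bk\in\bN^r$, such that
\begin{enumerate}[(i)]
 \item $E_{\bk}(1)=1$,
 \item $E_{\bk}\big(F(x_{\rho(1)},\ldots,x_{\rho(r)})\big)=E_{(k_{\rho(1)},\ldots,k_{\rho(r)})}(F)$ for $\rho\in\fS_r$ and $F\in\cR_r$,
 \item $E_{\bk}\big(F(x_1+x_2,x_3,\ldots,x_r)\big)=E_{(k_1+k_2,k_3,\ldots,k_r)}(F)$ for $F\in\cR_{r-1}$.
\end{enumerate}
The scheme is \emph{model independent} if, for all $\bk$ and $\bv$, the number $E_{\bk}[\z_{\bg,\bv}]$ is the same for all models $\bg$ for $\bk$.
\end{definition}

Write $E_n:=E_{(1,\ldots,1)}$, with $n$ entries. Let $n=|\bk|$, and let $\nu_{\bk}$ be the non-decreasing surjection whose fibres have sizes $k_1,\ldots,k_r$. Conditions (ii) and (iii) give
\begin{align}\label{eq:pullback}
 E_{\bk}(F)=E_n(F^{\nu_{\bk}}).
\end{align}
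Conversely, any sequence of $\fS_n$-invariant linear forms $E_n$ on $\cR_n$ with $E_n(1)=1$ defines a scheme by \eqref{eq:pullback}. So there are many schemes. Evaluation at $x=\bk$ is the simplest.

For $\sigma\in\fS_n$ we introduce the \emph{sector coordinates}
\begin{align}\label{eq:sector}
 x_{\sigma(i)}=\tau_1\tau_2\cdots\tau_i\qquad(1\leq i\leq n).
\end{align}
A non-zero linear form becomes a monomial in $\tau$ times a polynomial with non-zero constant term. Hence $\cM_n$ embeds into $\bC[\![\tau_1,\ldots,\tau_n]\!][(\tau_1\cdots\tau_n)^{-1}]$. Laurent monomials in $\tau$ and in $x$ correspond bijectively. We may therefore read the image of $F$ as a series in $x$, which we call the \emph{$\sigma$-expansion} of $F$. Its constant term is denoted by $\CT_\sigma F$. Speer's evaluator \cite{Speer} is
\begin{align*}
 E_n^\circ:=\frac1{n!}\sum_{\sigma\in\fS_n}\CT_\sigma ,
\end{align*}
and we denote by $E^\circ$ the scheme which it defines.

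\begin{remark}\label{rem:mixed}
No scheme exists if the entries of $\bk$ may have both signs. Indeed, put $w(a,b):=E_{(a,b)}\big(x_1/(x_1+x_2)\big)$. Then $w(a,b)+w(b,a)=1$. Applying $E_{(a,a,-2a)}$ to $x_1/X_3+x_2/X_3=X_2/X_3$ gives $2w(a,-a)=w(2a,-2a)$. The sum of the cases $a=1$ and $a=-1$ reads $2=1$.
\end{remark}


\section{Universal renormalisation of MZVs}
\label{sec:main}

We first recall the one-parameter method. Let $\pi$ be the projection of $\bC[z^{-1},z]\!]$ onto $z^{-1}\bC[z^{-1}]$ along $\bC[\![z]\!]$, and let $\star$ denote convolution.

\begin{theorem}[\cite{CK}]\label{theo:CK}
For every character $\psi\colon\fh^-\to\bC[z^{-1},z]\!]$ there is a unique pair of characters $\psi_\pm$ with $\psi_-\star\psi=\psi_+$, such that $\psi_+$ takes values in $\bC[\![z]\!]$ and $\psi_-$ maps non-empty words to $z^{-1}\bC[z^{-1}]$. For a non-empty word $w$,
\begin{align}\label{eq:bogo}
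 \psi_-(w)=-\pi\Big(\sum_{\substack{w=w'w''\\ w''\neq\be}}\psi_-(w')\psi(w'')\Big),\quad
 \psi_+(w)=(\Id-\pi)\Big(\sum_{\substack{w=w'w''\\ w''\neq\be}}\psi_-(w')\psi(w'')\Big).
\end{align}
\end{theorem}

Let $f$ be a decaying regulator of order one. The choice $\langle m\rangle=f(zm)/z$ in \eqref{eq:character} defines a character $\psi^f$. It has values in $\bC[z^{-1},z]\!]$ by \eqref{eq:general}. We set
\begin{align*}
 \z_+^f(-\bk):=\psi^f_+(y_{-k_1}\cdots y_{-k_r})\big|_{z=0}.
\end{align*}
The values of \cite{EMS} belong to $f(x)=e^{-tx}(1-e^{-x})$, and those of \cite{GZ} to $f(x)=xe^{-x}$.

For a finitely supported probability measure $\mu$ on $\bR_{>0}$ put
\begin{align*}
 f_\mu(x):=\int\frac{f(tx)}{t}\,d\mu(t),\qquad
 \kappa(\mu):=\iint\min\Big(\frac t{t'},\frac{t'}t\Big)\,d\mu(t)\,d\mu(t').
\end{align*}
Then $f_\mu$ is again a decaying regulator of order one. Its deformed integer at $q$ is the average of the deformed integers of $f$ at the points $q^t$. The number $\kappa(\mu)$ is small when $\mu$ is spread over many scales.

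\begin{theorem}\label{theo:main}
Let $\bk\in\bN^r$.
\begin{enumerate}[a)]
 \item The limit $\z^\circ(-\bk)$ in \eqref{eq:radial} exists. These limits satisfy the quasi-shuffle product and agree with the multiple zeta function at its regular points. They are the rational numbers
 \begin{align}\label{eq:formula}
  \z^\circ(-\bk)=\sum_{\substack{l_1,\ldots,l_r\geq0\\ l_1+\cdots+l_r=|\bk|+r}}\ \prod_{j=1}^r(-1)^{l_j}\frac{B_{l_j}}{l_j!}\,k_j!\binom{d_{j-1}-1}{k_j}\,w_j ,
 \end{align}
 where $d_j:=\sum_{i\leq j}(l_i-k_i-1)$, and where $w_j:=K_{j-1}/K_j$ if $d_{j-1}>0$ and $w_j:=1$ otherwise.
 \item The scheme $E^\circ$ is model independent, and $E^\circ_{\bk}[\z_{\bg}]=\z^\circ(-\bk)$ for every model $\bg$ for $\bk$.
 \item If $E$ is any model independent scheme, then $E_{\bk}[\z_{\bg}]=\z^\circ(-\bk)$ for every model $\bg$ for $\bk$.
 \item For every decaying regulator $f$ of order one there is a constant $C=C(f,\bk)$ such that, for all $\mu$,
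 \begin{align*}
  \big|\z_+^{f_\mu}(-\bk)-\z^\circ(-\bk)\big|\leq C\,\kappa(\mu).
 \end{align*}
\end{enumerate}
\end{theorem}

Averaging the deformed integers at $q$ and $q^2$ is the operator $(\cT f)(x):=\frac12f(x)+\frac14f(2x)$.

\begin{corollary}\label{coro:main}
\begin{enumerate}[a)]
 \item For every decaying regulator $f$ of order one and every $\bk$,
 \begin{align*}
  \z_+^{\cT^Nf}(-\bk)=\z^\circ(-\bk)+O(N^{-1/2})\qquad(N\to\infty).
 \end{align*}
 \item There is a sequence of $q$-analogues with numerators in $\bQ[q]$ whose Birkhoff renormalised values converge to $\z^\circ(-\bk)$ for all $\bk$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\cT^Nf=f_{\mu_N}$, where $\mu_N$ gives mass $2^{-N}\binom Nj$ to $2^j$. Since $\sum_{l\in\bZ}2^{-|l|}=3$,
\[
 \kappa(\mu_N)\leq3\cdot2^{-N}\max_j\binom Nj=O(N^{-1/2}).
\]
So a) follows from Theorem \ref{theo:main} d). For b) take $f(x)=e^{-x}(1-e^{-x})$. Then $(\cT^Nf)(x)=P_N(e^{-x})(1-e^{-x})$ with $P_N\in\bQ[q]$, and the numerators are the powers $P_N^{k_i}$.
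\end{proof}


\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

Lemmas \ref{lem:CT}--\ref{lem:mellin} deal with existence, Lemmas \ref{lem:contig} and \ref{lem:unique} with uniqueness, and Lemmas \ref{lem:regular} and \ref{lem:corner} with the Birkhoff decomposition. We use freely that the $\sigma$-expansion is a ring morphism which commutes with the $\partial_j$ and with rescaling the variables by non-zero constants.

\begin{lemma}\label{lem:CT}
Let $\sigma\in\fS_n$.
\begin{enumerate}[a)]
 \item For $F\in\cM_n$ we have $\CT_\sigma F=\CT_\sigma[F]$ and $\CT_\sigma(\theta_jF)=0$.
 \item If $F,F'\in\cM_n$ depend on disjoint sets of variables, then $\CT_\sigma(FF')=\CT_\sigma F\cdot\CT_\sigma F'$.
 \item Let $\nu\colon\{1,\ldots,n\}\to\{1,\ldots,r\}$ be surjective. Let $\bar\sigma\in\fS_r$ list $1,\ldots,r$ in the order of their first appearance in $\nu\sigma(1),\ldots,\nu\sigma(n)$. Then $\CT_\sigma(F^\nu)=\CT_{\bar\sigma}F$ for $F\in\cM_r$.
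\end{enumerate}
\end{lemma}

\begin{proof}
The exponent of $\tau_1$ is the total degree, and $\theta_j$ multiplies each monomial by the exponent of $x_j$. This gives a). It also shows that the expansion of a germ only contains variables on which the germ depends, and b) follows.

For c), suppose that $j$ is not the first element of its fibre in the order $\sigma(1),\ldots,\sigma(n)$. A linear form in the denominator of $F^\nu$ which contains $x_j$ also contains an earlier variable. Its reciprocal is therefore expanded in non-negative powers of $x_j$. So we may put $x_j=0$ without changing the constant term. Doing this for all such $j$ leaves the $\bar\sigma$-expansion of $F$.
\end{proof}

In particular $E^\circ_{\bk}$ is a convex combination of the forms $\CT_\rho$, $\rho\in\fS_r$, with coefficients depending only on $\bk$.

\begin{lemma}\label{lem:indep}
For every $\sigma\in\fS_n$ the constant term of \eqref{eq:general} equals $\CT_\sigma\big((-\partial)^aS^\nu_{\bv}\big)$. Thus it depends on the regulators only through their orders.
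\end{lemma}

\begin{proof}
Let $\gamma$ be the coefficient of $x^a$ in the $\sigma$-expansion of $S_{\bv}^\nu$. We claim that
\begin{align}\label{eq:oneterm}
 \CT_\sigma\Big(x^{b-a}\big((-\partial)^bS^\nu_{\bv}\big)(\lambda_1x_1,\ldots,\lambda_nx_n)\Big)
 =\gamma\prod_{j=1}^n\Big(-\frac d{dx}\Big)^{a_j}\big(x^{b_j}e^{-\lambda_jx}\big)\Big|_{x=0}.
\end{align}
If all $\lambda_j\neq0$, only the monomial $x^a$ contributes on the left. Both sides then equal
\[
 \gamma\prod_j(-1)^{b_j}a_j(a_j-1)\cdots(a_j-b_j+1)\,\lambda_j^{a_j-b_j}.
\]
If $\lambda_j=0$ for some $j$, then $b_j=0$. The germ on the left is $x_j^{-a_j}$ times a germ independent of $x_j$, and both sides vanish because $a_j\geq1$.

Now multiply \eqref{eq:oneterm} by $\prod_jc_j(\lambda_j,b_j)$ and sum. Since $g_j^{(a_j)}(0)=a_j!$, the result is $\gamma\prod_j(-1)^{a_j}a_j!=\CT_\sigma\big((-\partial)^aS^\nu_{\bv}\big)$.
\end{proof}

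The next proof follows the method of \cite{Shintani}.

\begin{lemma}\label{lem:mellin}
The function $s\mapsto\z(sk_1,\ldots,sk_r)$ extends meromorphically to $\bC$. It is regular at $s=-1$, with value $E^\circ_{\bk}[(-\partial)^{\bk}S]$.
\end{lemma}

\begin{proof}
Let $n=|\bk|$ and $\nu=\nu_{\bk}$. Writing $m_i^{-sk_i}$ as a product of $k_i$ gamma integrals, we get for $s>1$
\begin{align*}
 \z(sk_1,\ldots,sk_r)=\frac1{\Gamma(s)^n}\int_{\bR_{>0}^n}S^\nu(x)\,(x_1\cdots x_n)^{s-1}\,dx .
\end{align*}
Split the domain into the $n!$ sectors \eqref{eq:sector}, with $\tau_1>0$ and $0<\tau_2,\ldots,\tau_n\leq1$. On a sector each $X_j^\nu$ is a monomial in $\tau$ times a polynomial which is at least $1$, and $X_r^\nu\geq\tau_1$. The function $X/(e^X-1)$ is smooth on $[0,\infty)$ and decays exponentially together with its derivatives. Hence $S^\nu=\tau^{-A}h(\tau)$ with $A\in\bZ_{\geq0}^n$, where $h$ is smooth on $[0,\infty)\times[0,1]^{n-1}$ and all its derivatives decay exponentially in $\tau_1$. The sector contributes
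\begin{align*}
 I(\alpha)=\int h(\tau)\prod_{i=1}^n\tau_i^{\alpha_i-1}\,d\tau,\qquad \alpha_i=(n-i+1)s-A_i .
\end{align*}
Repeated integration by parts continues $I$ meromorphically to $\alpha\in\bC^n$, with poles only where some $\alpha_i\in\bZ_{\leq0}$. It also shows that, for $l\in\bZ_{\geq0}^n$, the function $I(\alpha)\prod_i(\alpha_i+l_i)$ is holomorphic at $\alpha=-l$, and that its value there is the Taylor coefficient of $\tau^l$ in $h$.

Put $s=-1+\varepsilon$, and note that $\prod_i\tau_i^{n-i+1}=x_1\cdots x_n$. Then
\begin{align*}
 I=\frac1{n!\,\varepsilon^n}\CT_\sigma\Big(\frac{S^\nu}{x_1\cdots x_n}\Big)+O(\varepsilon^{1-n}).
\end{align*}
As $1/\Gamma(s)=-\varepsilon+O(\varepsilon^2)$, the function is regular at $s=-1$ with value
\[
 \frac1{n!}\sum_{\sigma\in\fS_n}\CT_\sigma\big((-\partial_1)\cdots(-\partial_n)S^\nu\big).
\]
Finally,
\begin{align}\label{eq:chain}
 (-\partial_1)\cdots(-\partial_n)S^\nu=\big((-\partial)^{\bk}S\big)^\nu ,
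\end{align}
and the lemma follows from \eqref{eq:pullback}.
\end{proof}

We turn to uniqueness. In $\cR_n$ put $u_j:=X_{j-1}/X_j$ for $2\leq j\leq n$, so that $1-u_j=x_j/X_j$. For $J\subseteq\{2,\ldots,n\}$ let $u_J:=\prod_{j\in J}u_j$. Put also $\Theta_j:=\theta_1+\cdots+\theta_j$.

\begin{lemma}\label{lem:contig}
\begin{enumerate}[a)]
 \item Let $F=u_j^a(1-u_j)^bH$, where $a,b\in\bZ$ and $H$ is a rational function of the $u_l$ with $l\neq j$. Then
 \begin{align}
  (\Theta_{j-1}-a)F&=(\Theta_j-a-b)(u_jF),\label{eq:contig1}\\
  (\theta_j-b)F&=(\Theta_j-a-b)\big((1-u_j)F\big).\label{eq:contig2}
 \end{align}
 \item Every $\fS_n$-invariant linear form $L$ on $\cR_n$ with $L(1)=1$ satisfies $L(u_J)=\prod_{j\in J}\frac{j-1}j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l<j$ both $\Theta_{j-1}$ and $\Theta_j$ annihilate $u_l$. For $l>j$ the function $u_l$ depends on $x_1,\ldots,x_j$ only through $X_j$, and $\Theta_{j-1}X_j=u_j\Theta_jX_j$. Hence $\Theta_{j-1}H=u_j\Theta_jH$. Moreover $\Theta_ju_j=0$ and $\Theta_{j-1}u_j=u_j(1-u_j)$. Therefore
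\[
 \Theta_{j-1}F=\Theta_j(u_jF)+\big(a(1-u_j)-bu_j\big)F,
\]
which is \eqref{eq:contig1}. Subtracting both sides of \eqref{eq:contig1} from $(\Theta_j-a-b)F$ gives \eqref{eq:contig2}.

For b) let $j=\min J$ and $H=u_{J\setminus\{j\}}$. This function is symmetric in $x_1,\ldots,x_j$. So the $j$ numbers $L(x_iH/X_j)$, $i\leq j$, are equal, and their sum is $L(H)$. Thus $L(u_jH)=\frac{j-1}jL(H)$, and we conclude by induction on $|J|$.
\end{proof}

Let $W_n\subset\cR_n$ be the space of fractions $p/(x_1\cdots x_nX_1\cdots X_n)$, where $p$ is a homogeneous polynomial of degree $2n$. It contains all $u_J$.

\begin{lemma}\label{lem:unique}
For a model independent scheme $E$ define
\begin{align*}
 L(F):=E_n\big(\partial_1\cdots\partial_n(x_1\cdots x_nF)\big)=E_n\big((\theta_1+1)\cdots(\theta_n+1)F\big)\qquad(F\in\cR_n).
\end{align*}
The restriction of $L$ to $W_n$ does not depend on $E$.
\end{lemma}

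\begin{proof}
We first show that
\begin{align}\label{eq:invariance}
 L\big(P(\theta)F\big)=P(0)L(F)\qquad\text{for all }F\in W_n,\ P\in\bC[\theta_1,\ldots,\theta_n].
\end{align}
Let $P_1,\ldots,P_n$ be polynomials in one variable with constant term $1$. The functions $g_j(x):=x\,P_j(x\frac d{dx})e^{-x}$ form a model for $(1,\ldots,1)$. For this model
\begin{align*}
 [\z_{\bg,\bv}]=(-1)^n\prod_{j=1}^nP_j(\theta_j)(\theta_j+1)\,F_{\bv},\qquad\text{where }F_{\bv}:=\Big[\frac{S_{\bv}}{x_1\cdots x_n}\Big].
\end{align*}
Comparison with the case $P_1=\cdots=P_n=1$ gives \eqref{eq:invariance} for $F=F_{\bv}$ and $P=\prod_jP_j(\theta_j)$. These products span the polynomial ring. It remains to see that the $F_{\bv}$ span $W_n$. Write
\[
 \frac{e^{-vX}}{1-e^{-X}}=\sum_{l\geq0}\beta_l(v)X^{l-1},
\]
where $\beta_l$ is a polynomial of degree exactly $l$. Then
\begin{align}\label{eq:Fv}
 F_{\bv}=\sum_{l_1+\cdots+l_n=2n}\beta_{l_1}(v_1)\cdots\beta_{l_n}(v_n)\,\frac{X_1^{l_1}\cdots X_n^{l_n}}{x_1\cdots x_nX_1\cdots X_n}.
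\end{align}
The fractions in \eqref{eq:Fv} form a basis of $W_n$, and their coefficients are linearly independent functions of $\bv\in\bN^n$. This proves \eqref{eq:invariance}.

Write $F\sim F'$ if $P(\theta)F=P'(\theta)F'$ for polynomials $P,P'$ with constant term $1$. This is an equivalence relation, since the $\theta_j$ commute. Let $H$ be as in Lemma \ref{lem:contig}. Equation \eqref{eq:contig1} with $b=0$ gives $u_j^aH\sim u_j^{a+1}H$ for $a\neq0$. Equation \eqref{eq:contig2} with $a=0$ and $b=-1$ gives $(1-u_j)^{-1}H\sim H$.

Each fraction in \eqref{eq:Fv} has the form $\prod_{j\geq2}u_j^{a_j}(1-u_j)^{-1}$. By partial fractions, it is a linear combination of products whose $j$-th factor is either a power of $u_j$ or $(1-u_j)^{-1}$. Each such product is equivalent to some $u_J$. Consequently, for every $F\in W_n$ there are polynomials $P$ and $P_J$, independent of $E$, such that
\[
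 P(0)=1\qquad\text{and}\qquad P(\theta)F=\sum_JP_J(\theta)u_J .
\]
The form $L$ is $\fS_n$-invariant with $L(1)=1$. We apply \eqref{eq:invariance} to $F$ and to the $u_J$, and then use Lemma \ref{lem:contig} b). This yields $L(F)=\sum_JP_J(0)\prod_{j\in J}\frac{j-1}j$.
\end{proof}

For the remaining two lemmas we fix $\bk$ and a decaying regulator $f$ of order one, and put $n=|\bk|$ and $\nu=\nu_{\bk}$. We give each of the $n$ factors of the summand its own scale:
\begin{align*}
 \phi_l(m):=\prod_{\nu(p)=l}\frac{f(x_pm)}{x_p},\qquad
 \Psi_{ij}:=\sum_{m_{i+1}>\cdots>m_j>0}\phi_{i+1}(m_{i+1})\cdots\phi_j(m_j)\quad(0\leq i\leq j\leq r).
\end{align*}
Thus $\Psi$ is an upper unitriangular matrix over $\cM_n$. On $\cM_n$ let $\pi$ denote the projection onto the components of negative degree. Its image and its kernel are both closed under multiplication. Every upper unitriangular matrix $\Psi$ over $\cM_n$ has a unique factorisation $\Psi_-\Psi=\Psi_+$ in which $\Psi_\pm$ are unitriangular, the off-diagonal entries of $\Psi_-$ lie in the image of $\pi$, and the entries of $\Psi_+$ lie in its kernel. Indeed, these conditions amount to the recursion \eqref{eq:bogo}, with $\sum_{i\leq p<j}(\Psi_-)_{ip}\Psi_{pj}$ inside the brackets. Put
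\begin{align*}
 G:=\big[(\Psi_+)_{0r}\big]\in\cR_n .
\end{align*}

Let $J\subseteq\{1,\ldots,n\}$. We call a germ \emph{$J$-regular} if none of its homogeneous components has a pole at $\tau=0$ after the substitution $x_j\mapsto\tau x_j$, $j\in J$. The $J$-regular germs form a subring which is stable under $\pi$. The following lemma says that subtracting the poles in the overall scale also removes the poles in every partial scale.

\begin{lemma}\label{lem:regular}
For every $J$, all entries of $\Psi_+$ are $J$-regular.
\end{lemma}

\begin{proof}
Call $l\in\{1,\ldots,r\}$ \emph{small} if $\nu^{-1}(l)\subseteq J$. Let $\Phi$ be defined like $\Psi$, but with $\phi_l$ replaced by $0$ whenever $l$ is not small. We claim that the entries of $\Phi^{-1}\Psi$ are $J$-regular.

For $i\leq p$ put $\Psi'_{ip}:=(-1)^{p-i}\sum\phi_{i+1}(m_{i+1})\cdots\phi_p(m_p)$, summed over $0<m_{i+1}\leq\cdots\leq m_p$. For $i\leq l<j$ we have
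\begin{align}\label{eq:peak}
 \sum_{p=i}^l\Psi'_{ip}\Psi_{pj}=(-1)^{l-i}\sum_{0<m_{i+1}\leq\cdots\leq m_{l+1}>\cdots>m_j>0}\phi_{i+1}(m_{i+1})\cdots\phi_j(m_j).
\end{align}
This follows by induction on $l$: split the term $p=l$ according to whether $m_l>m_{l+1}$ or $m_l\leq m_{l+1}$. The case $l=j-1$ shows that $\Psi'=\Psi^{-1}$. In the same way $(\Phi^{-1})_{ip}$ equals $\Psi'_{ip}$ if $i+1,\ldots,p$ are all small, and vanishes otherwise.

Now let $i<j$. If $i+1,\ldots,j$ are all small, then $(\Phi^{-1}\Psi)_{ij}=0$. Otherwise this entry is \eqref{eq:peak}, where $l+1$ is the first of these indices which is not small. Decompose the range of summation according to the relative order of the $m$'s. We obtain finitely many sums of the type \eqref{eq:general}. In each of them the largest summation variable carries a regulator whose scale $x_p$ has $p\notin J$.

Such a sum is $T$ divided by the product of the variables which occur in it, where $T$ is a nested sum of products of factors $f(x_pm)$. By \eqref{eq:S} and \eqref{eq:general} we have $T=h/Q$, where every linear factor of $Q$ contains a variable with index outside $J$. The series $T$ converges locally uniformly when the variables indexed by $J$ are non-negative and the others are positive. Since $f(0)=0$, it vanishes if an occurring variable indexed by $J$ is zero. Hence $h$ is divisible by these variables. After cancelling them, every linear form in the denominator of our sum contains a variable with index outside $J$. This proves the claim.

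The entries of $\Phi_+$ depend only on the variables indexed by $J$ and have no components of negative degree. So they are $J$-regular. Hence the entries of
\begin{align*}
 \Xi:=\Phi_-\Psi=\Phi_+\,\Phi^{-1}\Psi
\end{align*}
are $J$-regular, and by the recursion the same holds for $\Xi_+$. But $(\Xi_-\Phi_-)\Psi=\Xi_+$, and uniqueness of the factorisation gives $\Psi_+=\Xi_+$.
\end{proof}

\begin{lemma}\label{lem:corner}
We have $\frac1{n!}\sum_\sigma\CT_\sigma G=\z^\circ(-\bk)$. Moreover, there is a constant $C'$ such that
\begin{align*}
 \big|G(t_1,\ldots,t_n)-\CT_\sigma G\big|\leq C'\sum_{p<p'}\min\Big(\frac{t_p}{t_{p'}},\frac{t_{p'}}{t_p}\Big)
\end{align*}
whenever $\sigma\in\fS_n$ and $t_{\sigma(1)}\geq\cdots\geq t_{\sigma(n)}>0$.
\end{lemma}

\begin{proof}
We have $(\Psi_+)_{0r}=\Psi_{0r}+\sum_{p=1}^r(\Psi_-)_{0p}\Psi_{pr}$. In each product the two factors depend on disjoint sets of variables, and the first has no component of degree zero. Lemma \ref{lem:CT} therefore gives $\CT_\sigma G=\CT_\sigma\Psi_{0r}$. By Lemma \ref{lem:indep} this equals $\CT_\sigma\big((-\partial_1)\cdots(-\partial_n)S^\nu\big)$. The first assertion now follows from \eqref{eq:chain} and Lemma \ref{lem:mellin}.

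In the coordinates \eqref{eq:sector}, $G$ is a Laurent polynomial in $\tau_2,\ldots,\tau_n$ divided by a product of polynomials. These have constant term in $D$ and all other coefficients in $D\cup\{0\}$, so they have no zero on $[0,1]^{n-1}$. Rescaling $\tau_i$ is the same as rescaling the variables indexed by $J=\{\sigma(i),\ldots,\sigma(n)\}$. By Lemma \ref{lem:regular}, no negative power of $\tau_i$ occurs in the numerator. Thus $G$ is smooth on the closed cube, and its value at the origin is $\CT_\sigma G$. It follows that $|G-\CT_\sigma G|\leq C'(\tau_2+\cdots+\tau_n)$, where $\tau_i=t_{\sigma(i)}/t_{\sigma(i-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
a) The limit exists by Lemma \ref{lem:mellin}. For $s>1$ the numbers $\z(sk_1,\ldots,sk_r)$ are given by \eqref{eq:character} with $\langle m\rangle=m^{-s}$. They satisfy the quasi-shuffle relations, and these persist under continuation to $s=-1$. The polar hyperplanes of \eqref{eq:MZV} have the form $s_1+\cdots+s_j=\text{const}$, so the line $\bC\bk$ meets them in a discrete set. Hence the function of Lemma \ref{lem:mellin} is the restriction of the multiple zeta function to this line, and the two agree at regular points.

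For \eqref{eq:formula}, note that $d_0=d_r=0$ and
\begin{align*}
 \frac{X_1^{l_1-1}\cdots X_r^{l_r-1}}{x_1^{k_1}\cdots x_r^{k_r}}=\prod_{j=2}^ru_j^{d_{j-1}}(1-u_j)^{-k_j}.
\end{align*}
We have $\CT_\rho(\partial^{\bk}S)=k_1!\cdots k_r!\,\CT_\rho(x^{-\bk}S)$ for every $\rho\in\fS_r$, and $(e^X-1)^{-1}=\sum_l(-1)^lB_lX^{l-1}/l!$. So Lemma \ref{lem:mellin} gives
\begin{align*}
 \z^\circ(-\bk)=\sum_{l_1+\cdots+l_r=|\bk|+r}\Big(\prod_{j=1}^r(-1)^{l_j+k_j}\frac{B_{l_j}}{l_j!}\,k_j!\Big)\,E^\circ_{\bk}\Big(\prod_{j=2}^ru_j^{d_{j-1}}(1-u_j)^{-k_j}\Big).
\end{align*}
The form $E^\circ_{\bk}$ vanishes on the image of each $\theta_j$. Applying \eqref{eq:contig2} with $b=-k_j,\ldots,-1$, we may thus replace $(1-u_j)^{-k_j}$ by the constant $(-1)^{k_j}\binom{d_{j-1}-1}{k_j}$. By \eqref{eq:contig1} we may then replace $u_j^{d_{j-1}}$ by $u_j$ if $d_{j-1}>0$, and by $1$ otherwise. Finally $u_j^{\nu_{\bk}}=\prod_{K_{j-1}<l\leq K_j}u_l$, so Lemma \ref{lem:contig} b) gives $E^\circ_{\bk}(u_J)=\prod_{j\in J}K_{j-1}/K_j$. Together with $\binom{-1}{k_1}=(-1)^{k_1}$, this proves \eqref{eq:formula}.

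\smallskip
b) Lemma \ref{lem:indep} with $\nu=\Id$ shows that $\CT_\rho\z_{\bg,\bv}=\CT_\rho\big((-\partial)^{\bk}S_{\bv}\big)$ for all $\rho\in\fS_r$. Hence $E^\circ_{\bk}[\z_{\bg,\bv}]=E^\circ_{\bk}[(-\partial)^{\bk}S_{\bv}]$, which does not depend on $\bg$. For $\bv=(1,\ldots,1)$ this is $\z^\circ(-\bk)$ by Lemma \ref{lem:mellin}.

\smallskip
c) By model independence we may take $g_i(x)=x^{k_i}e^{-x}$, so that $\z_{\bg}=(-\partial)^{\bk}S$. Let $n=|\bk|$ and $\nu=\nu_{\bk}$, and let $L$ be as in Lemma \ref{lem:unique}. Equations \eqref{eq:pullback} and \eqref{eq:chain} give
\begin{align*}
 E_{\bk}[\z_{\bg}]=(-1)^nL\Big(\Big[\frac{S^\nu}{x_1\cdots x_n}\Big]\Big).
\end{align*}
The germ $X_{K_1}\cdots X_{K_r}S^\nu$ is holomorphic, so the argument of $L$ lies in $W_n$. By Lemma \ref{lem:unique} the result is the same for all model independent schemes. By b), $E^\circ$ is one of them and gives $\z^\circ(-\bk)$.

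\smallskip
d) For $t\in\bR_{>0}^n$ the substitution $x_p=t_pz$ is a ring morphism $\cM_n\to\bC[z^{-1},z]\!]$ which commutes with $\pi$. After this substitution, the integral of $\phi_l(m)$ with respect to $\mu^{\otimes n}$ is $\big(f_\mu(zm)/z\big)^{k_l}$. The recursion \eqref{eq:bogo} shows that the renormalised nested sum is multilinear in its $r$ summands, and the $\phi_l$ involve disjoint sets of the $t_p$. Therefore
\begin{align}\label{eq:average}
 \z_+^{f_\mu}(-\bk)=\int G(t_1,\ldots,t_n)\,d\mu(t_1)\cdots d\mu(t_n).
\end{align}
Regard $t_1,\ldots,t_n$ as independent random variables with law $\mu$. Choose $\sigma$ uniformly among the permutations which sort them in non-increasing order. By symmetry $\sigma$ is uniformly distributed on $\fS_n$, so the expectation of $\CT_\sigma G$ is $\z^\circ(-\bk)$. Taking expectations in Lemma \ref{lem:corner} proves d) with $C=\binom n2C'$.
\end{proof}


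\section{Numerical examples}
\label{sec:num}

We begin with the first argument at which the values in the literature disagree.

\begin{example}
Let $\bk=(1,3)$ and $f(x)=xe^{-x}$. The component of degree four of $S$ is
\begin{align*}
 \frac1{30240}\Big(\frac{X_2^5}{X_1}+\frac{X_1^5}{X_2}\Big)-\frac1{8640}\big(X_1X_2^3+X_1^3X_2\big).
\end{align*}
We apply $\partial_1\partial_2^3$, add the counterterm contribution $x_2^2/(504x_1^2)$, and replace $x_2$ by $x_2+x_3+x_4$. This gives
\begin{align*}
 G=\frac{13}{10080}-\frac{5u^4-4u^5}{5040},\qquad u=\frac{x_1}{x_1+x_2+x_3+x_4}.
\end{align*}
The pole at $x_1=0$ has disappeared, as predicted by Lemma \ref{lem:regular}. If $\mu$ is a point mass, then $u=\frac14$ in \eqref{eq:average}, and we recover the value $\frac{83}{64512}$ of \cite{GZ}. If $\mu$ is widely spread, then $u$ is close to $1$ with probability about $\frac14$, and close to $0$ with probability about $\frac34$. The limit is
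\begin{align*}
 \z^\circ(-1,-3)=\frac{13}{10080}-\frac1{4\cdot5040}=\frac5{4032}.
\end{align*}
For comparison, the three values in \eqref{eq:zoo} are $\frac{13}{10080}-\frac w{5040}$ with
\begin{align*}
 w=\frac1{64},\qquad w=\frac12,\qquad w=\frac{2t^2+2t+1}{8(4t+1)(4t+3)},
\end{align*}
whereas the universal value has $w=\frac14$.
\end{example}

In depth two, with $a+b$ even, formula \eqref{eq:formula} becomes
\begin{align*}
 \z^\circ(-a,-b)=\frac1{a+1}\sum_{l=0}^{a+1}\binom{a+1}l\frac{B_lB_{a+b+2-l}}{a+b+2-l}+(-1)^a\frac a{a+b}\,\frac{a!\,b!}{(a+b+2)!}\,B_{a+b+2}.
\end{align*}
Table \ref{table} lists the first values. In depth three, \eqref{eq:formula} gives for instance
\begin{align*}
 \z^\circ(-1,-1,-3)=-\frac{1343}{1209600},\qquad \z^\circ(-1,-3,-1)=-\frac{2239}{1209600}.
\end{align*}
With these values both sides of the quasi-shuffle relation
\begin{align*}
 \z^\circ(-1)\z^\circ(-1,-3)=2\z^\circ(-1,-1,-3)+\z^\circ(-1,-3,-1)+\z^\circ(-2,-3)+\z^\circ(-1,-4)
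\end{align*}
equal $-\frac5{48384}$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{r|c|c|c|c|c}
 $a\backslash b$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
 $1$ & $\frac1{288}$ & $-\frac1{240}$ & $\frac5{4032}$ & $\frac1{504}$ & $-\frac1{576}$\\ \hline
 $2$ & $-\frac1{240}$ & $0$ & $\frac1{504}$ & $-\frac1{1350}$ & $-\frac1{480}$\\ \hline
 $3$ & $-\frac{13}{6720}$ & $\frac1{504}$ & $\frac1{28800}$ & $-\frac1{480}$ & $\frac{433}{532224}$\\ \hline
 $4$ & $\frac1{504}$ & $\frac1{1350}$ & $-\frac1{480}$ & $0$ & $\frac1{264}$\\ \hline
 $5$ & $\frac{25}{12096}$ & $-\frac1{480}$ & $-\frac{751}{887040}$ & $\frac1{264}$ & $\frac1{127008}$
\end{tabular}
\medskip
\caption{The universal values $\z^\circ(-a,-b)$.}\label{table}
\end{table}


\subsection*{Conclusion}

At strictly negative arguments, the torsor of renormalised MZVs described in \cite{EMSZ} has a distinguished point. All $q$-analogues with polynomial numerators lead to it, and independence of the model forces it. Formula \eqref{eq:average} also explains why the values of \cite{GZ} and \cite{EMS} differ from it. Each of them evaluates a bounded, model dependent function $G$ at the point where all scales are equal. The limits of $G$ at widely separated scales are the same for all models, and their mean is $\z^\circ(-\bk)$.

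Two limitations remain. The uniqueness statement uses model independence for nested sums with arbitrary minimal gaps, and we do not know whether the sums \eqref{eq:regsum} alone suffice. We also make no claim about arguments of mixed sign. By Remark \ref{rem:mixed}, a universal renormalisation at all integers would need a different notion of subtraction scheme.


\begin{thebibliography}{99}

\bibitem{AET} S.~Akiyama, S.~Egami, Y.~Tanigawa, \emph{Analytic continuation of multiple zeta-functions and their values at non-positive integers}, Acta Arith. 98 (2001), 107--116.

\bibitem{CK} A.~Connes, D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. 210 (2000), 249--273.

\bibitem{EMS} K.~Ebrahimi-Fard, D.~Manchon, J.~Singer, \emph{Renormalisation of $q$-regularised multiple zeta values}, arXiv:1508.02144.

\bibitem{EMSZ} K.~Ebrahimi-Fard, D.~Manchon, J.~Singer, J.~Zhao, \emph{Renormalisation group for multiple zeta values}, arXiv:1511.06720.

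\bibitem{GPZ1} L.~Guo, S.~Paycha, B.~Zhang, \emph{Renormalised conical zeta values}, arXiv:1602.04190.

\bibitem{GPZ2} L.~Guo, S.~Paycha, B.~Zhang, \emph{Locality Galois groups of meromorphic germs in several variables}, arXiv:2301.02300.

\bibitem{GZ} L.~Guo, B.~Zhang, \emph{Renormalization of multiple zeta values}, J. Algebra 319 (2008), 3770--3809.

\bibitem{Hardy} G.~H.~Hardy, \emph{Divergent Series}, Clarendon Press, Oxford, 1949.

\bibitem{Hepp} K.~Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. 2 (1966), 301--326.

\bibitem{Hoffman} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. 11 (2000), 49--68.

\bibitem{KKW} M.~Kaneko, N.~Kurokawa, M.~Wakayama, \emph{A variation of Euler's approach to values of the Riemann zeta function}, Kyushu J. Math. 57 (2003), 175--192.

\bibitem{Komori} Y.~Komori, \emph{An integral representation of multiple Hurwitz--Lerch zeta functions and generalized multiple Bernoulli numbers}, Q. J. Math. 61 (2010), 437--496.

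\bibitem{MP} D.~Manchon, S.~Paycha, \emph{Nested sums of symbols and renormalized multiple zeta values}, Int. Math. Res. Not. (2010), 4628--4697.

\bibitem{OOZ} Y.~Ohno, J.~Okuda, W.~Zudilin, \emph{Cyclic $q$-MZSV sum}, J. Number Theory 132 (2012), 144--155.

\bibitem{Onozuka} T.~Onozuka, \emph{Analytic continuation of multiple zeta-functions and the asymptotic behavior at non-positive integers}, Funct. Approx. Comment. Math. 49 (2013), 331--348.

\bibitem{Shintani} T.~Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976), 393--417.

\bibitem{Speer} E.~R.~Speer, \emph{Analytic renormalization}, J. Math. Phys. 9 (1968), 1404--1410.

\end{thebibliography}

\end{document}
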